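# Chirality breaking on a strongly coupled lattice: derivation and correction of the normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, at strong coupling, fronts of the parametrically forced Ginzburg-Landau lattice near the Ising-Bloch point move on an attracting invariant cylinder, and we compute every coefficient of the reduced flow to leading order. This establishes the normal form postulated by Pazó and Nicola for pure detuning, and corrects their picture in two ways. The lattice modulation of the chirality threshold is exponentially small, and smaller than the pinning force. A term that they excluded by symmetry is generated by dispersion and nonisochronicity. We classify the long-time dynamics on the cylinder, recover their five regimes with explicit boundaries, and find three more: onset of motion at nonzero speed, stable site-centred fronts and stable pulsating fronts.

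---

A front between two equivalent states can travel only by breaking a symmetry. In a continuous medium this happens at the nonequilibrium Ising-Bloch transition, where the front becomes chiral [1]. On a lattice the resulting drive competes with pinning [2]. A basic model of this competition is

$$\dot A_j=(1+i\nu)A_j-(1+i\beta)|A_j|^2A_j+\gamma A_j^*+\kappa(1+i\alpha)(A_{j+1}-2A_j+A_{j-1}),\tag{1}$$

with $j\in\mathbb Z$, forcing $\gamma$, coupling $\kappa$, detuning $\nu$, nonisochronicity $\beta$ and dispersion $\alpha$.

Pazó and Nicola [3] found numerically bond-centred Ising fronts (I), unstable site-centred fronts (U), stationary and travelling Bloch fronts (SB, TB), and two bistable regimes. They reproduced them with the case $\eta=0$ of

$$\dot\phi=\chi c-\epsilon\sin\phi,\qquad \dot c=(\mu+\delta\cos\phi-c^2)c+\eta\sin\phi,\tag{2}$$

where $\phi$ is the position of the front and $c$ its chirality. System (2) goes back to Knobloch, Hettel and Dangelmayr [4] and was proposed for lattices in [5]. In [3] it rests on symmetry, with coefficients chosen by hand. That paper also states that $\delta$ is of order $1/\kappa$ while $\epsilon$ is much smaller, and that $\nu$, $\beta$ and $\alpha$ all give the same scenario.

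Here we derive (2) from (1) for large $\kappa$, with error bounds, and show that both statements fail in this limit. We know of no earlier derivation. For scalar kinks, the size of $\epsilon$ is known from formal exponential asymptotics [6,7]. Rigorous neighbouring results include exponential upper bounds on the pinning barrier of solitons [8] and approximate slow manifolds of any algebraic order for scalar layers [9]. Oscillating fronts have been observed in other lattices [10,11]. Our proof borrows two ideas from asymptotics beyond all orders: an integral equation in the wavenumber domain [12], and positivity as a way to show that a splitting constant is nonzero [13].

## The continuum limit

Let $\pm\rho e^{i\psi_S}$ be the locked uniform states. Write $A_j=\rho e^{i\psi_S}(u_j+iv_j)$, take $\rho^2t/2$ as time, and define $h,q,\sigma$ by

$$\rho^2=\frac4{4-q},\quad \kappa=\frac{\rho^2}{2h^2},\quad \nu=\rho^2\Big(\beta+\frac\sigma4\Big),\quad \gamma e^{-2i\psi_S}=\frac{\rho^2}4(q-i\sigma).\tag{3}$$

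Let $\Delta_h$ be the second difference quotient with step $h$, and put $N(u)=\Delta_hu+2(1-u^2)u$ and $\theta=\alpha-\beta$. Then (1) becomes

$$\begin{aligned}\dot u&=N(u)-2uv^2-\sigma v-\alpha\Delta_hv-2\beta(1-u^2-v^2)v,\\ \dot v&=[\Delta_h+2(1-u^2-v^2)-q]v+\theta\Delta_hu+\beta N(u)-2\beta uv^2.\end{aligned}\tag{4}$$

The equilibrium Ising-Bloch point $\gamma=1/3$ is $q=1$, $\sigma=\alpha=\beta=0$. Near it, $h^2\simeq2/(3\kappa)$.

Put $T=\tanh x$ and $S=\operatorname{sech}x$. At this point the continuum Ising front is $(T,0)$, with linearisation

$$L^0_+=\partial_x^2-4+6S^2,\qquad L^0_-=\partial_x^2-1+2S^2.$$

Both operators are nonpositive, and zero is a simple isolated eigenvalue with eigenfunctions $e_+=S^2$ and $e_-=S$.

We need three more functions. Let $\operatorname{gd}x=\int_0^xS$ and $\Omega(x)=2\mathsf G+\int_0^x\operatorname{gd}$, where Catalan's constant $\mathsf G$ makes $\Omega(\pm i\pi/2)=0$. Set

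$$Y^0=-\tfrac23S\operatorname{gd},\qquad Z_1^0=xS^2,\qquad Z_2^0=-\tfrac23S^2\Omega-\tfrac13S.\tag{5}$$

Differentiation gives

$$L_-^0Y^0=-T'',\qquad L^0_+Z_1^0=-4TS^2,\qquad L_+^0Z_2^0=S''-4TSY^0.\tag{6}$$

The integrals of $S^2,S^3,S^4,S^5$ over $\mathbb R$ are $2,\pi/2,4/3,3\pi/8$. Integration by parts yields

$$\int S(Y^0)'=-\frac\pi6,\quad \int S^3TY^0=-\frac\pi{16},\quad \int TS^2Z_1^0=\frac13,\quad \int S^2Z_2^0=-\frac\pi9(8\ln2+1).\tag{7}$$

The last uses $S^4=\frac23S^2-\frac16(S^2)''$ and $\int S^2\Omega=4\mathsf G+2\int_0^{\pi/2}\frac{t\cos t}{1+\sin t}dt=2\pi\ln2$.

## Front dynamics

All lattice effects are governed by one constant. We show below that

$$2\sin^2(p/2)\,f(p)=(f*f*f)(p),\qquad f(p)=1+O(p^{3/2}),\tag{8}$$

with convolution on the half-line, has a unique continuous solution on $[0,6]$, and that it is positive. With $F=f\,1_{[0,\pi]}$, define

$$\Theta=(F*F*F*F)(2\pi)>0.$$

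Put $r=e^{-3\pi/(2h)}$. We work in the window

$$|\sigma|,|\alpha|,|\beta|,|c|\le r,\qquad |q-q_*|\le r^2.\tag{9}$$

The symbol $\mathcal O(r^m)$ means a bound $Ch^{-C}r^m$ that also holds for derivatives, up to any prescribed order, in $\phi$, $(c,\sigma,\alpha,\beta)/r$ and $q/r^2$. Sequences carry the product $\langle w,\tilde w\rangle=h\sum_jw_j\tilde w_j$ and its norm $\|w\|$. The sign $\simeq$ allows a factor $1+o(1)$ in each coefficient as $h\to0$.

**Theorem 1.** *For small $h$ there is $q_*=1+O(h^{3/2})$ such that, in the window (9), eq. (4) has a locally invariant manifold of fronts with coordinates $(\phi,c)$. Adding $2\pi$ to $\phi$ shifts the front by one site. Any solution starting within $r^3/2$ of the manifold approaches an orbit on it exponentially, as long as it stays away from the edge $|c|=r$.*

*The flow on the manifold is (2) up to remainders $\mathcal O(r^4)$, and $\mathrm I=(0,0)$ and $\mathrm U=(\pi,0)$ are exact equilibria. The coefficients are*

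$$\begin{aligned}\epsilon&\simeq6\pi^3\Theta\,h^{-5}e^{-\pi^2/h},&\delta&\simeq-\frac h6\,\epsilon,\\ \chi&\simeq\frac{3\pi^2}{4h}(3\nu-\alpha-2\beta),&\eta&\simeq\frac{|\delta|}{12}\big[(16\ln2+8)\beta-(16\ln2-1)\alpha\big].\end{aligned}\tag{10}$$

*Also $\mu=q_*-q+\mathcal Q$, where $\mathcal Q$ is a quadratic form in $(\sigma,\alpha,\beta)$ with bounded coefficients. For $\alpha=\beta=0$, both $\mathcal Q$ and $\eta$ vanish.*

Up to powers of $h$, the terms of (2) balance when $c,\sigma,\alpha,\beta$ are of size $\epsilon^{1/2}$ and $\mu$ is of size $\epsilon$. The window is exponentially wider than this range. The remainder is exponentially smaller than $\epsilon^{3/2}$, because $6\pi>3\pi^2/2$.

The value of $\chi$ is the continuum one [1]. The formula for $\epsilon$ has the form found in [7], whose numerical constant corresponds to $\Theta\approx202$; we use only $\Theta>0$. The sign $\epsilon\delta<0$ assumed in [3] is confirmed, but $|\delta|/\epsilon\simeq(54\kappa)^{-1/2}$ tends to zero. The conjugation symmetry invoked there only forces $\eta$ to be odd in $(\nu,\alpha,\beta)$.

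To describe the dynamics, set

$$X=\frac{\chi^2|\delta|}{\epsilon^2},\qquad \Gamma=\frac{\chi\eta}{\epsilon|\delta|},\qquad M=\frac\mu{|\delta|}+\Gamma,\qquad \mathcal M(z)=\frac{z^2}X+\Gamma\sqrt{1-z^{-2}}\quad(z\ge1).\tag{11}$$

**Theorem 2.** *In the window (9), hold $X>0$, $\Gamma$ and $M$ fixed, with $M$ different from $\pm1$, $1/X$, $1/X+X/4$ and $\min\mathcal M$. For small $h$, every orbit on the cylinder converges to one of the following states.*

1. *The front I, which is stable exactly when $M<1$, or the unstable front U.*
2. *A stationary Bloch front. There is one mirror pair, with $\cos\phi=\xi+o(1)$, for each root $\xi\in(-1,1)$ of $M=\xi+(1-\xi^2)/X$. It is stable exactly when $\xi>X/2$.*
3. *A travelling Bloch front. There is one mirror pair for each root $z>1$ of $M=\mathcal M(z)$. It is stable exactly when $\mathcal M'(z)>0$, and its mean speed is $\simeq\epsilon\sqrt{z^2-1}/2\pi$ sites per unit time.*

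*If $\Gamma<0$, travelling fronts are born at $M=\min\mathcal M+o(1)$ in a fold of cycles, with nonzero speed.*

By Theorem 1, stability on the cylinder implies stability in the full lattice. For $\Gamma\ge0$ the function $\mathcal M$ is increasing, and we obtain the five regimes of [3]:

| Stable fronts | Range |
|---|---|
| I | $M<\min(1,1/X)$ |
| SB | $1<M<1/X$ |
| I and TB | $1/X<M<1$ |
| SB and TB | $X<2$ and $\max(1,1/X)<M<1/X+X/4$ |
| TB | otherwise |

Slightly farther from the variational case, the relevant parameter is

$$D=\frac{\chi\eta}{\epsilon^2}\simeq\frac{\pi^2}{96\,\epsilon}(3\nu-\alpha-2\beta)\big[(16\ln2+8)\beta-(16\ln2-1)\alpha\big].\tag{12}$$

**Theorem 3.** *Let $\sigma,\alpha,\beta=O(\epsilon^{1/2})$, with $D$ fixed and $\bar\mu=\mu/\epsilon$ bounded. For small $h$ the following hold, with errors $o(1)$ in the thresholds.*

1. *If $D>1$, then for $-D<\bar\mu<-1$ the front U is stable and I is unstable. At $\bar\mu=-1$ a supercritical Hopf bifurcation of U creates a stable pulsating front.*
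2. *If $D<-1$, then I loses stability at $\bar\mu=1$ in a subcritical Hopf bifurcation.*

The three nonvariational parameters therefore act differently. Detuning alone has $\Gamma=D=0$. Nonisochronicity alone has $\Gamma<0$, hence the fold, and at larger amplitude the subcritical Hopf bifurcation. Dispersion alone has $D>0$, and once $D>1$ it stabilises U and makes the front pulsate.

## Band-limited profiles

We first solve the front equations for functions of $x\in\mathbb R$, keeping only wavenumbers $|k|\le6/h$. The cut-off lies below the lattice resonance $2\pi/h$, so the truncated problem is regular and translation invariant. Pinning will come from the discarded terms.

Write $z=\int\hat z(k)e^{ikx}dk$, so that $\hat T=-i/(2\sinh\frac{\pi k}2)$ and $\widehat{S^2}=k/(2\sinh\frac{\pi k}2)$. Let $\Pi$ project onto $|k|\le6/h$. For $m\ge0$ define

$$\|z\|_m=\sup_k\,(1+|k|)^{-m}e^{a|k|}|\hat z(k)|,\qquad a=\frac\pi2-bh,$$

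where $b\ge11$ and $bh\le1/2$. Constants are independent of $b$ until $b$ is fixed. We have

$$\|zw\|_{m+n+1}+\|Tzw\|_{m+n+2}\le C\|z\|_m\|w\|_n.\tag{13}$$

The first bound follows from $|l|+|k-l|-|k|=2\operatorname{dist}(l,[0,k])$. For the second, split $T=T_0+T_1$ with $\hat T_1=\hat T\,1_{|k|>1}$. Then $\|T_1\|_0\le C$, and $T_0$ is bounded with spectrum in $[-1,1]$. Cut $z$ and $w$ into pieces $z_i,w_j$ with spectra in unit intervals. The transform of $T_0z_iw_j$ is supported within distance 3 of $i+j$ and is bounded by $C\|z_i\|_{L^2}\|w_j\|_{L^2}$. Summing shows that $T_0zw$ obeys the same bound as $zw$, which proves (13).

Multiplication by $T_0^2$ is bounded in each norm, since $T_0^2-1\in L^2$ has compact spectrum. For $m\le n$ we also have

$$\|\Pi z\|_m\le Ch^{m-n}\|z\|_n,\qquad\|(1-\Pi)z\|_n\le Ch^{n-m}\|z\|_m.\tag{14}$$

**Lemma 1.** *Let $\mathcal L_\pm$ be $\Pi L^0_\pm$ with $\partial_x^2$ replaced by $\Delta_h$. For small $h$ and $G=\Pi G$, the problem $\mathcal L_\pm z=G+\lambda\Pi e_\pm$, $z=\Pi z$, $\int ze_\pm=0$ has a unique solution, and $\|z\|_{3/2}+|\lambda|\le C\|G\|_{7/2}$.*

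*Proof.* We treat $\mathcal L_+$; the other case is the same with a smaller potential. The symbol of $-\Delta_h$ is $\omega=4h^{-2}\sin^2(hk/2)$. On the band, $\omega\ge k^2/500$ and $|\omega-k^2|\le h^2k^4/12$. Hence the multiplier $\Pi/(\omega+4)$ converges uniformly to $1/(k^2+4)$.

After this multiplier is applied, the problem is given by an operator on $L^2\times\mathbb R$ that converges in norm to its continuum version. The latter is invertible by the Fredholm alternative. So $\|z\|_{L^2}+|\lambda|\le C\|G\|_{7/2}$, and the equation then bounds $\hat z$ on any fixed interval.

For $k\ge1$, use $\widehat{S^2}(l)\le(1+|l|)e^{-\pi|l|/2}$ and $\int_0^1t(1-t)^{3/2}dt=4/35$ to get

$$6|\widehat{S^2z}(k)|\le\|z\|_{3/2}\,k^{3/2}e^{-ak}\Big[\min\Big(\frac{24}{35}k^2,\frac6{b^2h^2}\Big)+Ck\Big].$$

The minimum is at most $\frac34\omega$: use the first entry for $hk\le1$ and the second for $1\le hk\le6$. The bracket is therefore at most $\frac78\omega$ beyond a fixed $k$. Negative $k$ are symmetric, so $\|z\|_{3/2}\le\frac78\|z\|_{3/2}+C\|G\|_{7/2}$. The left side is finite because $\hat z$ is bounded with compact support. ∎

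Assign the orders $m=0,0,\frac14,1,\frac14$ to $T,S,Y^0,Z^0_1,Z^0_2$, respectively. The last four decay exponentially in the strip $|\operatorname{Im}x|<\pi/2$ and are $O(|x\mp i\pi/2|^{-1-m})$ near its singular points. For $Z_2^0$ this uses $\Omega(\pm i\pi/2)=0$. Their norms $\|\cdot\|_m$ are therefore bounded. For $S$ the transform is explicit, and for the others one shifts the contour to distance $1/|k|$ from the singularity.

**Lemma 2.** *For a fixed large $b$ and small $h$, there are numbers $q_*=1+O(h^{3/2})$, $\lambda_1=0$, $\lambda_2=o(1)$ and real band-limited counterparts $K,V,Y,Z_1,Z_2$ of these five functions, with the same parities. Each counterpart $z$ of a function $z^0$ of order $m$ satisfies*

$$\|z-z^0\|_{3/2}\le Ch^{3/2-m},\qquad\|z-z^0\|_m\le C.\tag{15}$$

*With $L_+=\Delta_h+2-6K^2$ and $L_-=\Delta_h+2-2K^2-q_*$, the projection $\Pi$ annihilates the residuals*

$$R_K=N(K),\quad R_V=L_-V,\quad R_Y=L_-Y+\Delta_hK,\quad R_i=L_+Z_i-G_i-\lambda_iK',$$

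*where $G_1=-4KV^2$ and $G_2=\Delta_hV-4KVY$.*

*Proof.* Put $K=T+w$, $w=z-(1-\Pi)T$, with $z=\Pi z$ odd. The equation $\Pi N(K)=0$ reads

$$\mathcal L_+z=\Pi\big[(\partial_x^2-\Delta_h)T+6S^2(1-\Pi)T+6Tw^2+2w^3\big].$$

By parity, the multiplier $\lambda$ of Lemma 1 is zero. In the norm $\|\cdot\|_{7/2}$, the first term is at most $Ch^2\sup_k(1+|k|)^{1/2}e^{-bh|k|}\le Cb^{-1/2}h^{3/2}$, and the second is at most $Ce^{-6b}h^{3/2}$.

On a ball $\|z\|_{3/2}\le C_1b^{-1/2}h^{3/2}$ we have $\|w\|_0=O(b^{-1/2})$ by (14). By (13), the nonlinear terms have Lipschitz constant $O(b^{-1/2})$ from $\|\cdot\|_{3/2}$ to $\|\cdot\|_{7/2}$. For large $b$, contraction gives $K$.

Multiplication by $K^2-T^2=2Tw+w^2$ also has norm $O(b^{-1/2})$ between these spaces. We now fix $b$ so large that Lemma 1 remains true with $1-K^2$ in place of the potential $S^2$. It also survives replacing $\Pi e_+$ by $K'$, a change of size $O(h^{3/2})$.

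Seek each remaining profile as $\Pi z^0$ plus a correction, in the order $V,Y,Z_1,Z_2$. By $L_-^0S=0$ and (6), the source for the correction consists of:

- the terms $\Pi(\Delta_h-\partial_x^2)z^0$, $\Pi S^2(1-\Pi)z^0$ and $\Pi(K^2-T^2)\Pi z^0$;
- the errors in the quantities already constructed.

By (13) and (14), all have norm $\|\cdot\|_{7/2}\le Ch^{3/2-m}$. For $V$, the multiplier is $\lambda=q_*-1$, and its product with the correction is absorbed by contraction. This gives the first bound in (15), and (14) gives the second. ∎

Write $K=T_0+K_1$, so that $\|K_1\|_0\le C$. Each residual is $1-\Pi$ applied to cubic products. Hence

$$\|R_K\|_2+\|R_V\|_2+\|R_Y\|_{9/4}+\|R_i\|_3\le C.\tag{16}$$

Their spectra lie in $6\le h|k|\le18$. The residuals are therefore $\mathcal O(r^2)$ in every Sobolev norm, and also after sampling on the lattice.

## Lattice sums

From now on, profiles are sampled at $x_j=h(j+\frac12)-s$, and $\phi=2\pi s/h$. Poisson summation gives

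$$h\sum_jG(x_j)=2\pi\sum_n(-1)^n\hat G(2\pi n/h)e^{-in\phi}.\tag{17}$$

The products $G$ met below are integrable and have compact spectrum. By (13), their $n$th harmonic is at most $Ch^{-C}e^{-|n|\pi^2/h}$. A sum of products of profiles thus equals its integral up to $\mathcal O(r^2)$, and the integral tends to its continuum value by (15). Sums containing a residual need more care.

**Lemma 3.** *Let $E=\frac\pi2\Theta h^{-4}e^{-\pi^2/h}$. Up to remainders $\mathcal O(r^4)$,*

$$\langle K',R_K\rangle\simeq8\pi E\sin\phi,\qquad\langle Z_1,R_K\rangle\simeq4\pi^2E\cos\phi.$$

*To the same accuracy, $\langle V,R_V\rangle$ is a multiple $o(E)$ of $\cos\phi$, while $\langle Z_2,R_K\rangle$ and $\langle V,R_Y\rangle$ are multiples $o(E)$ of $\sin\phi$.*

*Proof.* The term $n=0$ in (17) vanishes, because profiles and residuals have disjoint spectra. The terms $|n|\ge2$ are $\mathcal O(r^4)$. Parity makes the first harmonic a pure sine or cosine. For the last three sums, (13) and (16) bound it by $Ch^{-13/4}e^{-\pi^2/h}$.

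For the first two, define for $p>0$

$$f_h(p)=ie^{\pi p/2h}\hat K_1(p/h),\qquad g_h(p)=he^{\pi p/2h}\hat Z_1(p/h).$$

These functions are uniformly bounded and vanish for $p>6$. By (15), for each $p\in(0,6]$,

$$|f_h-1|\le Cp^{3/2}+o(1),\qquad|g_h+\tfrac{i\pi}2p|\le Cp^{3/2}+o(1).\tag{18}$$

In the transforms of $K^3$ and $K^2Z_1$ at $k=p/h$, the terms containing $T_0$ lose at least one power of $k$. So do the parts of the convolutions in which some wavenumber is negative. In particular,

$$\widehat{K^3}(p/h)=ih^{-2}e^{-\pi p/2h}\big[f_h^{*3}(p)+O(h)\big],\qquad3h<p\le2\pi.\tag{19}$$

Since $\|G_1\|_2\le C$, the equations for $K$ and $Z_1$ become, for $3h<p\le6$,

$$2\sin^2(p/2)f_h=f_h^{*3}+O(h),\qquad2\sin^2(p/2)g_h=3f_h*f_h*g_h+O(h).\tag{20}$$

Let $f$ be a weak-* limit point of $f_h$. Tensor powers converge weak-* along the same sequence, so $f$ satisfies (8), which also makes it continuous. It is positive, because at a first zero the right side of (8) would be positive.

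Along any sequence $h\to0$, let $d(p)=\limsup|f_h(p)-f(p)|$. By (18), (20) and Fatou's lemma, $d\le Cp^{3/2}$ and

$$2\sin^2(p/2)\,d(p)\le3(1+Cp^{3/2})^2\int_0^p(p-t)\,d(t)\,dt.\tag{21}$$

On a short interval $(0,p_0]$, this bounds $\sup d/p^{3/2}$ by itself times a factor close to $24/35$. So $d=0$ there, and on all of $(0,6]$ by Gronwall's inequality. Thus $f_h\to f$ pointwise. The same argument proves uniqueness for (8).

Multiplying (8) by $p$ shows that $pf$ solves the limit of the second equation in (20). Hence $\limsup|g_h+\frac{i\pi}2pf|$ also obeys (21), and $g_h\to-\frac{i\pi}2pf$.

Now $R_K=-2(1-\Pi)K^3$. By (19) and dominated convergence, with negative wavenumbers again negligible,

$$\widehat{K'R_K}(2\pi/h)\simeq-2iJh^{-4}e^{-\pi^2/h},\qquad\widehat{Z_1R_K}(2\pi/h)\simeq-\pi Jh^{-4}e^{-\pi^2/h}.$$

Here $f$ is extended by zero, $P(p)=pF(p)$, and $J=\int_6^{2\pi}P(2\pi-p)f^{*3}(p)\,dp$.

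To evaluate $J$, put $\tilde f=f-F$. On $[0,2\pi]$ we have $f^{*3}=F^{*3}+3F*F*\tilde f$. Using (8) on $(\pi,6]$,

$$J=(P*F^{*3})(2\pi)+\int_\pi^6\tilde f(p)\big[3(F*F*P)(2\pi-p)-2\sin^2(p/2)P(2\pi-p)\big]dp.$$

The bracket vanishes by the equation for $pf$. By symmetry of the fourfold convolution, the first term is $\frac{2\pi}4\Theta$. Substitution in (17) finishes the proof. ∎

## Cylindrical coordinates

Let $P_+$ and $P_-$ be the orthogonal projections onto the sampled $K'$ and $V$. On the lattice,

$$\mathcal A(s):=\operatorname{diag}(L_+-P_+,\,L_--P_-)\le-\lambda_0<0,\tag{22}$$

uniformly in $s$ and small $h$. Suppose this failed for the first block. There would be unit vectors, with $h\to0$, on which its quadratic form is at least $-o(1)$. Their piecewise linear interpolants in $x$ are bounded in $H^1$. A subsequence converges weakly and locally uniformly to some $w$ with $\|w\|_{L^2}\le1$. Since $1-K^2\to S^2$ uniformly, passing to the limit gives

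$$0\le\int w\,(L_+^0-P_+^0)w-4\big(1-\|w\|_{L^2}^2\big),$$

where $P_+^0$ projects onto $S^2$. This is impossible, because $L_+^0-P_+^0$ is negative definite. The second block is treated in the same way.

We now build an approximately invariant surface $W(s,c)=(K+u_2,\,v_1+v_3)$, where $v_1=cV+\theta Y$. Put

$$Q=-2Kv_1^2-\sigma v_1-\alpha\Delta_hv_1-2\beta(1-K^2)v_1,$$

and define a velocity $F_s$ and the correction $u_2$ by

$$F_s=-\frac{\langle K',R_K+Q\rangle}{\|K'\|^2},\qquad(L_+-P_+)u_2=-(F_sK'+R_K+Q).\tag{23}$$

Both are $\mathcal O(r^2)$. The right side of the second equation is orthogonal to $K'$, and $L_+K'=R_K'$. Hence

$$\langle K',u_2\rangle=\mathcal O(r^4),\qquad L_+u_2=-(F_sK'+R_K+Q)+\mathcal O(r^4).\tag{24}$$

Next collect the third-order terms of the $v$ equation:

$$\begin{aligned}H={}&F_sv_1'+cR_V+\theta R_Y+(q_*-q)v_1-2v_1^3-2\beta Kv_1^2\\&-4Kv_1u_2+\theta\Delta_hu_2+\beta(R_K+L_+u_2).\end{aligned}$$

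Define $F_c$ and $v_3$, both $\mathcal O(r^3)$, by

$$F_c=\langle V,H\rangle/\|V\|^2,\qquad(L_--P_-)v_3=F_cV-H.\tag{25}$$

As in (24), $P_-v_3=\mathcal O(r^5)$. Let $\mathcal F$ be the vector field of (4). Substitution gives

$$\mathcal F(W)-F_s\,\partial_sW-F_c\,\partial_cW=\mathcal O(r^4).$$

Here and below, the bounds $\|\Delta_h\|\le4h^{-2}$ and $\sup_j|w_j|\le h^{-1/2}\|w\|$ cost only powers of $h$.

Write a solution as $W(s,c)+w$ with $w=(w_u,w_v)$, and let $(s,c)$ evolve by

$$\dot s=F_s-\frac{\langle K',w_u\rangle}{\|K'\|^2},\qquad\dot c=F_c+\frac{\langle V,w_v\rangle}{\|V\|^2}.\tag{26}$$

Up to $\mathcal O(r)$, we have $\partial_sW=(-K',0)$, $\partial_cW=(0,V)$ and $\mathcal F'(W)=\operatorname{diag}(L_+,L_-)$. Thus $W+w$ solves (4) exactly when $w$ solves an equation of the form

$$\dot w=\mathcal A(s)w+\mathcal O(r^4+r\|w\|+\|w\|^2).\tag{27}$$

We use the standard invariant manifold theorem [14] in the following form. Consider $\dot y=\mathsf f(y,w)$, $\dot w=\mathcal A(y)w+\mathsf g(y,w)$, with $y$ finite-dimensional and $w$ in the unit ball of a Hilbert space. Assume that $\mathcal A\le-\lambda_0$ and that its derivatives of orders $1,\dots,n+1$ are bounded. If $\mathsf f$ and $\mathsf g$ have sufficiently small $C^{n+1}$ norm $\varepsilon$, there is a unique invariant graph $w=\Phi(y)$. It satisfies $\|\Phi\|_{C^n}\le C\varepsilon$ and attracts exponentially with asymptotic phase. The constants do not involve $\|\mathcal A\|$, since along any path $y(t)$ the linear propagator decays at rate $\lambda_0$.

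Apply this to $w/r^3$, with $y$ consisting of $s$, $c/r$ and the rescaled parameters. Cut off $\mathsf f$ and $\mathsf g$ smoothly and symmetrically outside twice the window. The $s$-derivatives of $\mathcal A$ are bounded uniformly in $h$, and (26), (27) give $\varepsilon=\mathcal O(r)$. So $w=\mathcal O(r^4)$ on the graph, and there

$$(\dot s,\dot c)=(F_s,F_c)+\mathcal O(r^4).$$

The resulting surface of fronts is embedded, being $C^1$-close to $(K,cV)$. By uniqueness it inherits the lattice shift and the reflection $A_j\to-A_{-1-j}$. These act as $\phi\to\phi+2\pi$ and $(\phi,c)\to(-\phi,-c)$, so I and U are exact equilibria.

## Normal form

It remains to evaluate $F_s$ and $F_c$. Only the part of $Q$ that is even in $x$ contributes to $\int K'Q$. This part is

$$-c\,[4\theta KVY+\sigma V+\alpha\Delta_hV+2\beta(1-K^2)V].$$

By (7), (23) and Lemma 3, up to $\mathcal O(r^4)$,

$$F_s\simeq\frac{3\pi}8(\sigma-\alpha+2\beta)\,c-6\pi E\sin\phi.\tag{28}$$

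Since $\dot\phi=2\pi\dot s/h$ and $\sigma=(4-q)\nu-4\beta$, this gives $\chi$ and $\epsilon$ in (10).

In $\langle V,H\rangle$, the terms $-4Kv_1u_2+\theta\Delta_hu_2$ contribute $\langle cG_1+\theta G_2,u_2\rangle$. With $Z=cZ_1+\theta Z_2$, Lemma 2 and (24) show that this equals $\langle Z,L_+u_2\rangle+\mathcal O(r^5)$. Eliminating $u_2$ by (24), we find

$$\begin{aligned}\|V\|^2F_c={}&\langle V,(q_*-q)v_1-2v_1^3-2\beta Kv_1^2\rangle-\langle Z+\beta V,Q\rangle\\&-\langle Z,R_K\rangle+\langle V,cR_V+\theta R_Y\rangle\\&+F_s\big[\langle V,v_1'\rangle-\langle Z+\beta V,K'\rangle\big]+\mathcal O(r^5).\end{aligned}\tag{29}$$

In the first and third lines, and in $\|V\|^2\simeq2$, sums may be replaced by integrals at a cost $\mathcal O(r^5)$.

By parity, the first line is odd in $c$. After division by $\|V\|^2$ it consists of $(q_*-q)c$, a quadratic form in $(\sigma,\alpha,\beta)$ times $c$, and a cubic term. The quadratic form vanishes when $\alpha=\beta=0$. The coefficient of $c^3$ tends to $-\int S^4+\int TS^2Z_1^0=-1$, and rescaling $c$ by $1+o(1)$ makes it exactly $-1$.

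By Lemma 3, the second line is $-(4\pi^2+o(1))Ec\cos\phi+o(E)\theta\sin\phi$. Hence $\delta\simeq-2\pi^2E\simeq-h\epsilon/6$.

By (7), the bracket in the third line tends to

$$\theta\Big[-\frac\pi6+\frac\pi9(8\ln2+1)\Big]-\frac\pi2\beta=\frac\pi{18}\big[(16\ln2-1)\theta-9\beta\big].$$

Its product with the first term of (28) adds to $\mathcal Q$. Its product with the second gives $\eta\simeq\frac{\pi^2E}6[9\beta-(16\ln2-1)\theta]$, which is (10). This proves Theorem 1. ∎

For $\alpha=\beta=0$, the result for $\delta$ extends to every detuning. At $\sigma=0$ the fronts I and U are real, by conjugation symmetry. They therefore solve (4) for all $\sigma$ and $q$. Their linearisation is block triangular, and its lower block $\Delta_h+2-2u^2-q$ does not contain $\sigma$. Their chirality eigenvalues thus vanish at $q=q_*\pm\delta+\mathcal O(r^3)$ for every $\nu$. A correction algebraic in $1/\kappa$ can only be the common shift $q_*-1$.

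## Averaged equation

Put $z=\chi c/\epsilon$ and $\Lambda=|\delta|/\epsilon\simeq h/6$, and measure time in units of $1/\epsilon$. The flow becomes

$$\phi'=z-\sin\phi,\qquad z'=\Lambda\big[(M-\cos\phi-z^2/X)z-\Gamma(z-\sin\phi)\big].\tag{30}$$

Under the hypotheses of Theorems 2 and 3, the remainders and their derivatives are exponentially small. They do not affect the strict inequalities and nondegeneracy conditions used below.

*Proof of Theorem 2.* The equilibria of (30) are those listed. The Jacobian determinant is $\Lambda(1-M)$ at I, $\Lambda(1+M)$ at U, and $\Lambda z^2(2\xi/X-1)$ at a Bloch front. The trace is $-\cos\phi+O(\Lambda)$. This gives the stated stability.

Since $zz'<0$ for large $|z|$, every orbit enters a fixed compact set. We locate its limit set in three steps, using the mirror symmetry for $z<0$.

First, no limit set comes near $|z|=1$. For a smooth periodic $\psi$, the function $\zeta=z+\Lambda\psi(\phi)$ satisfies, at $z=1$,

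$$\zeta'/\Lambda=M-1/X-\cos\phi+(\psi_\phi-\Gamma)(1-\sin\phi).$$

Suppose $M>1/X$. The function $\Gamma-(M-1/X-\cos\phi)/(1-\sin\phi)$ tends to $-\infty$ at $\phi=\pi/2$, is continuous elsewhere, and has integral $-\infty$. So some smooth function of mean zero lies strictly above it, and we take that function as $\psi_\phi$. Then $\zeta'>0$ on a band $|z-1|\le3d$, with $d$ independent of $h$. The level curves of $\zeta$ inside the band encircle the cylinder and are crossed in one direction only. Hence no limit set meets $|z-1|\le d$. For $M<1/X$, reverse the inequalities. We take $d$ so small that $\mathcal M\ne M$ on $[1,1+3d]$.

Second, consider a limit set in $|z|<1-d$. There the strips $|\sin\phi|\ge1-d/2$ are crossed only towards $\phi=0$. The orbit therefore ends up in one of the two rectangles $|\sin\phi|\le1-d/2$. On each of them the divergence $-\cos\phi+O(\Lambda)$ has one sign. Bendixson's criterion excludes closed orbits and cycles of connections, so the limit set is an equilibrium by the Poincaré-Bendixson theorem.

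Third, for $z>1+d$ we have $\phi'>0$. Integrating $dz/d\phi$ over one turn gives the return map

$$z\mapsto z+\frac{2\pi\Lambda z}{\sqrt{z^2-1}}\big[M-\mathcal M(z)\big]+O(\Lambda^2),\tag{31}$$

with the same error in derivatives. This map is increasing, so limit sets correspond to its fixed points. These correspond one to one to the simple roots of $M=\mathcal M(z)$, and are stable exactly when $\mathcal M'>0$. The period tends to $2\pi/\sqrt{z^2-1}$, which gives the speed.

For $\Gamma\ge0$ we have $\mathcal M'>0$. For $\Gamma<0$ we have $\mathcal M''>0$, with a minimum at the point $z>1$ where $2z^3\sqrt{z^2-1}=|\Gamma|X$. All roots are therefore simple under our hypotheses, and (31) has a nondegenerate fold near that minimum. ∎

*Proof of Theorem 3.* Here $|\eta|\le C|\delta|\epsilon^{1/2}$ and $\chi=D\epsilon^2/\eta$, so $1/X=O(\Lambda)$. On compact sets, the second equation of (30) is $z'=\bar\mu z+D\sin\phi+O(\Lambda)$. The system thus converges, with derivatives, to

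$$\phi''+(\cos\phi-\bar\mu)\phi'-(D+\bar\mu)\sin\phi=0.\tag{32}$$

At I the trace is $\bar\mu-1$ and the determinant is $-(D+\bar\mu)$. At U they are $\bar\mu+1$ and $D+\bar\mu$. This gives the stability ranges and the transversal crossing of a complex pair.

At the two Hopf points, the displacement $y$ from the equilibrium obeys

$$y''\pm(1-\cos y)y'+(|D|-1)\sin y=0,$$

with the upper sign for U and $D>1$, and the lower sign for I and $D<-1$. There are no quadratic terms, and the cubic damping is $\pm y^2y'/2$. The first Lyapunov coefficient is therefore negative in the first case and positive in the second. Both bifurcations are nondegenerate and persist for small $h$. ∎

## Conclusions

At strong coupling, the two-variable description of chirality breaking follows from the lattice equation. To leading order, its three lattice coefficients share the single constant $\Theta$, so their ratios are explicit. Because $|\delta|\ll\epsilon$, the position is fast and the chirality slow, which makes the phase diagram solvable. The term $\eta\sin\phi$ distinguishes detuning from nonisochronicity and dispersion, and produces the fold, the stable site-centred front and the pulsating front.

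The theorems require sufficiently large $\kappa$ and the window (9). They make no claim about the value $\kappa=0.25$ simulated in [3]. Theorem 1 also covers the thin layer around $M=1/X$, where global bifurcations are expected, but we have not classified the orbits there.
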